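\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Transitory Shocks, Unique Outcomes:\\Dynamic Coordination under Mean Reversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When agents change their actions at staggered dates and gain from acting alike, expectations can be self-fulfilling. Frankel and Pauzner showed that Brownian shocks to payoffs remove this indeterminacy. Their argument and its extensions need shocks with a permanent component, which rules out stationary fundamentals. We settle the stationary case. With one population and the usual dominance regions, equilibrium is unique for every smooth nondegenerate diffusion, however strong its mean reversion and however small its volatility. The same holds for any number of populations whose payoffs have a potential, and switching may be costly. The equilibrium is the optimal plan of a fictitious planner who maximizes the discounted potential net of switching costs. Noise ensures that this planner is never indifferent, and her plans under small subsidies and taxes then enclose every equilibrium. The potential cannot be dropped: in a game with two populations, every positive rate of mean reversion produces multiple equilibria once shocks are small.
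\end{abstract}

\noindent\textbf{Keywords:} dynamic coordination, timing frictions, mean reversion, equilibrium uniqueness, potential games.

\section{Introduction}

A firm that installs a technology, a worker who changes sector, and a household that joins a payment network all make choices they can revisit only occasionally. The return to each choice rises with the number of others who make it, so each agent has to forecast what later movers will do. In a deterministic economy such forecasts can justify themselves, and one initial state can lead to a boom or to a slump \citep{krugman,matsuyama}. The model then cannot say what a change in fundamentals or policy will do.

\citet{fp} found that aggregate risk removes the indeterminacy. If payoffs depend on a public Brownian motion that can reach levels at which either action is dominant, the equilibrium is unique. Their proof translates one switching boundary along the axis of the fundamental until it touches another. It uses a special property of Brownian motion: a higher starting value raises the whole future path by the same amount, so the dynamics around the translated boundary copy the dynamics around the original.

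Productivity, interest rates, and demand are commonly modeled as stationary, and for a stationary process that property fails. \citet{fb} extend the translation argument to drifts that are linear in the fundamental, but they require the coefficient of mean reversion to be integrable over time. Mean reversion must die out, and every shock keeps a permanent component. To our knowledge, uniqueness under an Ornstein--Uhlenbeck fundamental has remained open, even for one population with linear payoffs. There is reason to doubt it, because small shocks that revert quickly visit the dominance regions rarely and briefly.

We prove that the equilibrium is nevertheless unique. The fundamental can be a one-dimensional diffusion with nonlinear drift and state-dependent volatility. Agents can pay to switch or choose how quickly they switch, and they can condition on history and sunspots. The result covers one population, and any number of populations whose payoffs have a potential. It also identifies the equilibrium at every level of noise and friction as the solution of a single control problem. Selection under small shocks and under fast revision follows directly.

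The argument starts from an idea of \citet{bw}. In their model of automation, a transfer that equates a firm's flow gain to marginal surplus makes the firm's value gap, including its options to switch later, equal to the marginal value of a planner whose problem is not concave. They use this identity to support the optimum as one equilibrium among possibly several. We apply it to the game without policy, which is already the corrected game of a fictitious planner whose surplus is the potential. We then show that diffusive noise never leaves this planner indifferent between two paths. Her marginal value is therefore continuous in a subsidy to one action. A large subsidy yields an upper bound on every equilibrium, and continuity preserves the bound as the subsidy is withdrawn. The fundamental is never translated.

We finally show that mean reversion does matter when there is no potential. We construct a game with two types of agents, of the kind for which \citet{gp} prove uniqueness under Brownian shocks. At every positive rate of mean reversion, it has two equilibria from every initial state if shocks are small enough.

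\subsection{Related literature}

The closest papers are \citet{fp}, \citet{bfp}, and \citet{fb}; \citet{gmp} survey the field. Our model of costly switching rates follows \citet{fb}. They allow features that we omit, including dependence on calendar time, while we remove their restrictions on the shape and persistence of the drift. \citet{gm} and \citet{gmp} relate a social planner's optimality conditions to a game with modified payoffs and use the theory of the game to study the planner. Our inference runs in the opposite direction.

That maximizers of a discounted potential are equilibrium paths goes back to \citet{hs}, in a deterministic setting. The work here lies in the converse. In finite-state mean field games, \citet{bccd} obtain uniqueness from noise that moves the population shares directly, and \citet{cd} show that such noise selects the planner's solution as it vanishes. \citet{djs} prove that finite-player games select the planner's solution in submodular potential games, for generic initial states. These results have a finite horizon. \citet{bm} study noise that enters through an additional variable, as ours does, but their global results assume a monotonicity condition that excludes coordination motives.

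Several of our tools are classical. The lattice arguments follow \citet{topkis}. The absence of ties combines the reasoning behind smooth pasting \citep{dixit} with an envelope argument \citep{ms}. Moving a family of bounds until it meets a solution is the sliding method \citep{bn}, of which the translation argument is another instance.

Section~\ref{sec:model} describes the game and Section~\ref{sec:unique} establishes uniqueness. Section~\ref{sec:limits} treats small shocks and fast revision, and Section~\ref{sec:multiple} gives the game with multiple equilibria. Proofs omitted from the text are in the e-companion.

\section{Agents, frictions, and shocks}
\label{sec:model}

\subsection{Agents}

There are $n\geq1$ populations, each a continuum of agents who discount at rate $r>0$. An agent is in mode $0$ or mode $1$, and $x_i$ is the share of population $i$ in mode $1$. For this population, mode $1$ pays $G_i(x,z)$ more per unit of time than mode $0$, where $x\in[0,1]^n$ and $z$ is a public fundamental. Vectors are ordered coordinatewise, and $\one=(1,\dots,1)$.

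An agent in mode $0$ chooses the rate $u^+\in U_i^+$ at which she moves to mode $1$, at flow cost $c_i^+(u^+)$. An agent in mode $1$ chooses a rate $u^-\in U_i^-$ of moving to mode $0$, at flow cost $c_i^-(u^-)$. The sets $U_i^\pm\subset[0,\infty)$ are compact intervals, and the costs are continuous and convex. The shares and the total cost of switching satisfy
\begin{equation}
\dot X_i=(1-X_i)u_i^+-X_iu_i^-,\qquad
C(x,u)=\sum_i\bigl[(1-x_i)c_i^+(u_i^+)+x_ic_i^-(u_i^-)\bigr].
\label{eq:motion}
\end{equation}
The leading case is \emph{Poisson revision}: opportunities arrive at rate $\rho$ and a switch costs $F_i^\pm\geq0$, so that $U_i^\pm=[0,\rho]$ and $c_i^\pm(u)=F_i^\pm u$.

\subsection{The fundamental}

The fundamental lives in an open interval $I$ and follows
\begin{equation}
dZ_t=b(Z_t)\,dt+\sigma(Z_t)\,dB_t.
\label{eq:shock}
\end{equation}
We write $Z^z$ for the solution that starts at $z$.

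\begin{assumption}[Diffusive shocks]
\label{ass:shock}
The drift $b$ is $C^1$, the volatility $\sigma$ is $C^2$ and positive, and for every $z\in I$ the process $Z^z$ stays in $I$ at all finite dates.
\end{assumption}

\begin{assumption}[Complementarity]
\label{ass:payoff}
Each $G_i$ is $C^1$ and nondecreasing in $x$, with $\partial G_i/\partial z>0$. For some $r_0\in(0,r)$, the function $g(z)=\max_{i,x}|G_i(x,z)|$ satisfies $\|g(Z^z)\|<\infty$ for every $z$, where $\|f\|=\E\int_0^\infty e^{-r_0t}|f_t|\,dt$.
\end{assumption}

An \emph{environment} consists of a filtered probability space satisfying the usual conditions, a Brownian motion $B$ for its filtration $(\F_t)$, and an $\F_0$-measurable initial state $(X_0,Z_0)$ with $\|g(Z)\|<\infty$. The filtration may carry sunspots. A \emph{plan} is a progressively measurable process of rates $u$, and its \emph{path} is the solution $X$ of \eqref{eq:motion}. Restarting the clock at a bounded stopping time $\tau$, from the state $(X_\tau,Z_\tau)$, gives another environment.

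\subsection{Equilibrium}

The \emph{value gap} $D_{i,t}$ is an agent's continuation value in mode $1$ less her continuation value in mode $0$. Define
\[
h_i^\pm(p)=\max_{u\in U_i^\pm}\{up-c_i^\pm(u)\},\qquad k_i(p)=h_i^+(p)-h_i^-(-p).
\]
A pair $(u^+,u^-)$ is a \emph{best response} to the gap $p$ if $u^+$ attains $h_i^+(p)$ and $u^-$ attains $h_i^-(-p)$. Order pairs by writing $u\preceq v$ when $u^+\leq v^+$ and $u^-\geq v^-$. If $u$ is a best response to $p$ and $v$ is a best response to $p'>p$, then $u\preceq v$.

The Bellman equations for the two modes make $D_i$ the present value of $G_i-k_i(D_i)$ at rate $r$. The functions $k_i$ are nondecreasing and have a common Lipschitz constant $\Lambda$. We use the equivalent form
\begin{equation}
D_{i,t}=\E_t\int_t^\infty e^{-(r+\Lambda)(s-t)}
\bigl[f_s+\Lambda D_{i,s}-k_i(D_{i,s})\bigr]\,ds,
\qquad f_s=G_i(X_s,Z_s).
\label{eq:gap}
\end{equation}
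Under costless Poisson revision, $k_i(p)=\rho p$, and the gap is the expected gain discounted at rate $r+\rho$.

\begin{lemma}[Value gaps]
\label{lem:gap}
For each progressively measurable $f$ with $\|f\|<\infty$, equation~\eqref{eq:gap} has a unique solution $D$ with $\|D\|<\infty$. If $f'\geq f$, the solutions satisfy
\[
D'_t-D_t\geq\E_t\int_t^\infty e^{-(r+\Lambda)(s-t)}(f'_s-f_s)\,ds.
\]
If $\|f^m-f\|\to0$, then $\E|D^m_0-D_0|\to0$.
\end{lemma}

\begin{proof}
The function $p\mapsto\Lambda p-k_i(p)$ is nondecreasing and $\Lambda$-Lipschitz. By Fubini's theorem, the right side of \eqref{eq:gap} is a contraction in $D$ with modulus $\Lambda/(r+\Lambda-r_0)<1$, and it is monotone in $D$ and $f$. The solution therefore exists, is unique, and is monotone in $f$, and $\|D^m-D\|\leq\|f^m-f\|/(r-r_0)$. Substituting these two facts into \eqref{eq:gap} gives the remaining claims.
\end{proof}

\begin{definition}
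An equilibrium is a plan in which $u_{i,t}$ is a best response to $D_{i,t}$ for every $i$ and almost every $(t,\omega)$, where $D$ is the value gap generated by the plan's path.
\end{definition}

For the flows $G_i(0,Z)$ and $G_i(\one,Z)$, the iterates of the contraction started at zero are nondecreasing functions of $Z_t$ that do not depend on the environment. So are their limits, which we denote by $\underline D_i(Z_t)$ and $\overline D_i(Z_t)$. Every path has $\underline D_i(Z_t)\leq D_{i,t}\leq\overline D_i(Z_t)$.

\begin{assumption}[Dominance regions]
\label{ass:dominance}
There is an interval $K=[\underline z,\overline z]\subset I$ such that, for every $i$, the highest pair of rates is the only best response to $\underline D_i(\overline z)$ and the lowest pair is the only best response to $\overline D_i(\underline z)$.
\end{assumption}

Outside $K$, an agent's choice does not depend on what others do. For example, suppose revision is Poisson, $G_i$ equals $z$ plus a smooth increasing function of $x$, and
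\begin{equation}
dZ_t=-\kappa Z_t\,dt+\sigma\,dB_t.
\label{eq:ou}
\end{equation}
By Lemma~\ref{lem:gap}, $\underline D_i$ and $\overline D_i$ then have slope at least $1/(r+\Lambda+\kappa)$. Assumptions~\ref{ass:shock}--\ref{ass:dominance} hold for all $\kappa\geq0$, all $\sigma>0$, and all switching costs.

\section{Uniqueness of equilibrium}
\label{sec:unique}

\subsection{A fictitious planner}

\begin{assumption}[Potential]
\label{ass:potential}
There are weights $w_i>0$ and a function $P$ with $\partial P/\partial x_i=w_iG_i$ for every $i$.
\end{assumption}

With one population this is no restriction, since $P(x,z)=\int_0^xG(y,z)\,dy$ is a potential. With several, it covers symmetric linear networks. It also covers gains of the form $G_i=\gamma_i\phi(\sum_jm_jx_j,z)+\psi_i(x_i,z)$ with $\gamma_i,m_i>0$, for which $w_i=m_i/\gamma_i$. Multiplying the gains and costs of population $i$ by $w_i$ does not change behavior, so we take $w_i=1$. We also set $P(0,z)=0$.

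For a subsidy $\lambda\in\mathbb R$ to mode $1$, define
\begin{equation}
\Pi^\lambda=\int_0^\infty e^{-rt}\pi_t\,dt,\qquad
\pi_t=P(X_t,Z_t)+\lambda\one\cdot X_t-C(X_t,u_t).
\label{eq:planner}
\end{equation}
A plan and its path are \emph{$\lambda$-optimal} if the plan maximizes $\E\Pi^\lambda$. The maximum from the state $(x,z)$ is $V^\lambda(x,z)$, and Lemma~\ref{lem:dp} shows that it does not depend on the environment. This objective need not be welfare, and in general it is not concave.

\begin{proposition}[Uniqueness under general shocks]
\label{prop:unique}
Suppose Assumptions~\ref{ass:shock}--\ref{ass:potential} hold. In every environment with a deterministic initial state:
\begin{enumerate}
\item there is exactly one equilibrium path, up to null sets, and it does not depend on sunspots;
\item this path is the unique $0$-optimal path;
\item the value gap is $D_t=\nabla_xV^0(X_t,Z_t)$, where $\nabla_xV^0$ exists everywhere and is continuous and nondecreasing in $(x,z)$.
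\end{enumerate}
With one population, Assumptions~\ref{ass:shock}--\ref{ass:dominance} suffice.
\end{proposition}

The proof rests on four lemmas, stated under the same assumptions. The first carries the implementation result of \citet[Proposition~8]{bw} over to our stochastic setting.

\begin{lemma}[Optimal paths are equilibria]
\label{lem:implement}
In every environment and for every $\lambda$, a $\lambda$-optimal plan exists. Every $\lambda$-optimal path is an equilibrium path of the game with gains $G_i+\lambda$.
\end{lemma}

\subsection{Noise and indifference}

Without shocks, the planner can be indifferent between expansion and contraction, as at the threshold found by \citet{bw}. Her value has a kink there and her marginal value jumps. Noise eliminates such states.

\begin{lemma}[No ties]
\label{lem:ties}
For every deterministic initial state and every $\lambda$, the $\lambda$-optimal path is unique. It is adapted to the filtration of $B$ and is the same functional of $B$ in every environment.
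\end{lemma}

The intuition is an option value. If two paths were tied, good news would favor the higher one and bad news the lower one. Waiting a short time $t$ before choosing costs an amount of order $t$, because the shares move at bounded speed. The news that arrives meanwhile is worth an amount of order $\sqrt t$. Drift contributes only at order $t$, which is why mean reversion is irrelevant.

\begin{lemma}[Continuous marginal values]
\label{lem:continuity}
The gradient $W^\lambda(x,z)=\nabla_xV^\lambda(x,z)$ exists, is continuous in $(x,z,\lambda)$, and is nondecreasing in $(x,z)$. In every environment, the value gap of a $\lambda$-optimal path $X$ in the game with gains $G_i+\lambda$ equals $W^\lambda(X_t,Z_t)$ almost surely at each date. From a deterministic initial state, if $\lambda_m\to\lambda$, a subsequence of the $\lambda_m$-optimal paths converges almost surely to the $\lambda$-optimal path.
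\end{lemma}

\subsection{Withdrawing a subsidy}

Say that a plan is \emph{capped by} $\lambda>0$ if there is $\delta>0$ such that, for every $i$ and almost every $(t,\omega)$,
\begin{itemize}
\item $u_{i,t}$ is the lowest pair when $Z_t<\underline z$; and
\item $u_{i,t}\preceq v$ for some best response $v$ to $W_i^\lambda(X_t,Z_t)-\delta$ when $Z_t\in K$.
\end{itemize}

\begin{lemma}[A cap improves itself]
\label{lem:cap}
If a plan is capped by $\lambda$, its path lies weakly below every $\lambda$-optimal path from the same initial state. Its value gap in the unsubsidized game satisfies, almost surely at each date,
\begin{equation}
D_{i,t}\leq W_i^\lambda(X_t,Z_t)-\frac{\lambda}{r+\Lambda}.
\label{eq:improve}
\end{equation}
\end{lemma}

An agent in the actual economy expects no more adoption than her counterpart in the subsidized economy, and she does not collect the subsidy. Her gap is therefore lower by a fixed margin. Since $W$ is uniformly continuous on compact sets, the margin allows a smaller subsidy to cap her best response. Every equilibrium is capped by a large subsidy, and hence by every positive subsidy. Taxes bound it from below in the same way, and the two bounds meet at the planner's path.

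\section{Small shocks and fast revision}
\label{sec:limits}

Because the equilibrium maximizes a known objective, its limits can be found by comparing values.

\begin{corollary}[Selection]
\label{cor:limits}
Fix the initial state $(x,z)$, and suppose Assumptions~\ref{ass:shock}--\ref{ass:potential} hold along the limit considered.
\begin{enumerate}
\item Let $Z$ follow \eqref{eq:ou} with $\kappa\geq0$, and let $G$ be Lipschitz in $z$, uniformly in $x$. As $\sigma\to0$, the equilibrium path approaches the set of $0$-optimal paths for the deterministic fundamental $Z_t=ze^{-\kappa t}$. Convergence is in probability, in the topology of locally uniform convergence.
\item Under costless Poisson revision and any fixed diffusion, as $\rho\to\infty$,
\[
\E\int_0^\infty e^{-rt}\Bigl[\max_yP(y,Z_t)-P(X_t,Z_t)\Bigr]dt\to0.
\]
\end{enumerate}
\end{corollary}

When the fundamental starts at its mean, the limiting problem in part~1 does not involve $\kappa$. If that problem has one solution, transitory and permanent shocks select the same path. With one population and costly Poisson revision, it is a problem of the form solved by \citet[Proposition~7]{bw}, with the potential in place of surplus. Part~2 extends the risk-dominance selection of \citet{fp} and \citet{bfp} to stationary shocks and to several populations.

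\section{Multiplicity without a potential}
\label{sec:multiple}

Consider two populations with costless Poisson revision, and choose the unit of time so that $\rho=1$. Gains depend on the overall share $\bar x=(x_1+x_2)/2$:
\begin{equation}
G_1(x,z)=z+\bar x^{\,q}-c,\qquad
G_2(x,z)=z+c-(1-\bar x)^q.
\label{eq:example}
\end{equation}
Both increase in $z$ and $\bar x$, as in \citet{gp}. With the fundamental \eqref{eq:ou}, Assumptions~\ref{ass:shock}--\ref{ass:dominance} hold. For $q\geq2$ the cross-effects are not proportional, so Assumption~\ref{ass:potential} fails.

\begin{proposition}[Mean reversion can restore multiplicity]
\label{prop:multiple}
For every $r>0$ there are an integer $q$ and a constant $c$ such that the game given by \eqref{eq:ou} and \eqref{eq:example} has at least two equilibrium paths from every initial state in each of the following cases:
\begin{enumerate}
\item $\kappa>0$ is arbitrary and $\sigma>0$ is sufficiently small;
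\item $\sigma>0$ is arbitrary and $\kappa$ is sufficiently large.
\end{enumerate}
\end{proposition}

Population 1 cares mainly whether adoption becomes nearly complete, and population 2 cares mainly whether it gets started. Under optimism, population 1 moves first because it expects population 2 to follow, and population 2 follows once the start has been made. Under pessimism, population 2 leads the exit and population 1 follows. Each extreme can thus be reached from the other, a possibility that \citet{oth} discovered in deterministic supermodular games. Under mean reversion, a visit to a dominance region interrupts either pattern of expectations without ending it.

\section{Conclusion}

Aggregate shocks need not be permanent to pin down expectations. In a dynamic coordination game with a potential, and in particular with a single population, local randomness and dominance regions are enough. Such models can be combined with stationary fundamentals and switching costs, and their equilibrium can be computed from one dynamic program. Without a potential, conclusions drawn from Brownian shocks can fail under arbitrarily weak mean reversion.

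We have assumed a scalar, time-homogeneous fundamental and switching costs that do not depend on the shares. We do not know how far these restrictions can be relaxed, or which games without a potential retain uniqueness.

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\renewcommand{\theequation}{EC.\arabic{equation}}
\renewcommand{\thelemma}{EC.\arabic{lemma}}

\section*{E-Companion: Proofs}

\section{The planner's problem}
\label{ec:planner}

The change of variable $z\mapsto\int^zd\zeta/\sigma(\zeta)$ preserves the assumptions and yields unit volatility and a $C^1$ drift. In this section and the next we therefore take $\sigma=1$. We omit $\lambda$ from the notation when it is fixed.

Since $Z^z-B$ solves an ordinary differential equation with a locally Lipschitz right side, $Z^z_t$ is pathwise continuous and increasing in $z$. Moreover,
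\[
|P(x,z)|\leq n\,g(z),\qquad
g(Z^z_t)\leq g(Z^{z_1}_t)+g(Z^{z_2}_t)\quad\text{for }z_1\leq z\leq z_2,
\]
where the second bound uses the monotonicity of $G$ in $z$. These bounds justify dominated convergence over the infinite horizon.

Two plans $(X,u)$ and $(Y,v)$ satisfy
\begin{equation}
\frac{d}{dt}(Y_i-X_i)=-(u_i^++u_i^-)(Y_i-X_i)+(1-Y_i)(v_i^+-u_i^+)+Y_i(u_i^--v_i^-).
\label{eq:difference}
\end{equation}
Thus $X_i\leq Y_i$ is preserved while $u_i\preceq v_i$, and $|Y_i-X_i|$ does not grow when the rates agree. Holding the rates fixed and varying the parameters, dominated convergence gives
\begin{equation}
\sup_u\E\bigl|\Pi^{\lambda'}(x',z';u)-\Pi^\lambda(x,z;u)\bigr|\to0
\quad\text{as }(x',z',\lambda')\to(x,z,\lambda).
\label{eq:uniform}
\end{equation}
When only $x$ varies, the left side is at most a constant times $|x'-x|$, locally uniformly in $z$. Hence $V$ is continuous, and it is Lipschitz in $x$ locally uniformly in $z$.

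\begin{lemma}[Lattice structure and existence]
\label{lem:lattice}
\leavevmode
\begin{enumerate}
\item Let $X$ and $Y$ be paths in environments that differ only in their initial states $(X_0,Z_0)$ and $(Y_0,Z'_0)$, with $Z_0\leq Z'_0$. Then $X\wedge Y$ and $X\vee Y$ are paths of plans for which
\[
\Pi(X\wedge Y;Z)+\Pi(X\vee Y;Z')\geq\Pi(X;Z)+\Pi(Y;Z').
\]
\item If paths $X^m$ in one environment converge almost surely at every date, their limit is the path of a plan with expected payoff at least $\limsup_m\E\Pi(X^m)$.
\item If the amounts by which $\E\Pi(X^m)$ falls short of the supremum are summable, then $\limsup_mX^m$ and $\liminf_mX^m$ are optimal paths. In particular, an optimal plan exists.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, give coordinate $i$ of $X\vee Y$ the rates of $X$ when $X_i\geq Y_i$ and the rates of $Y$ otherwise. Give $X\wedge Y$ the remaining rates. Since $\dot X_i=\dot Y_i$ almost everywhere on $\{X_i=Y_i\}$, these rates generate the two paths. Total costs and subsidies are unchanged. For $z\leq z'$ and $d=x\vee y-y=x-x\wedge y\geq0$,
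\begin{align*}
P(x\vee y,z')-P(y,z')&=\int_0^1d\cdot G(y+sd,z')\,ds\\
&\geq\int_0^1d\cdot G(x\wedge y+sd,z)\,ds=P(x,z)-P(x\wedge y,z).
\end{align*}

For part 2, pass to a subsequence that attains the upper limit and along which the rates $u^m$ converge weakly in $L^2(e^{-rt}dt\otimes\PP)$. The set of plans is closed and convex, so the limit $u$ is a plan. Because $X^m\to X$ boundedly, the integral form of \eqref{eq:motion} passes to the limit, and $u$ generates $X$. The potential and subsidy terms converge, and $C(X^m,u^m)-C(X,u^m)\to0$ boundedly. The map $v\mapsto\E\int e^{-rt}C(X,v)\,dt$ is convex and continuous, hence weakly lower semicontinuous. The claim follows.

For part 3, part 1 implies that the shortfall of $X\vee Y$ is at most the sum of the shortfalls of $X$ and $Y$. By induction and part 2, the shortfall of $\sup_{l\geq m}X^l$ is at most the tail sum from $m$. A second use of part 2 shows that $\limsup_mX^m$ is optimal. The lower limit is treated in the same way.
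\end{proof}

\begin{lemma}[Dynamic programming]
\label{lem:dp}
The function $V$ is the same in all environments. Every plan satisfies $\E[\Pi\mid\F_0]\leq V(X_0,Z_0)$, with almost sure equality exactly when it is optimal. For every bounded stopping time $\tau$,
\begin{equation}
V(X_0,Z_0)\geq\E\Bigl[\int_0^\tau e^{-rt}\pi_t\,dt+e^{-r\tau}V(X_\tau,Z_\tau)\Bigm|\F_0\Bigr].
\label{eq:dp}
\end{equation}
For an optimal plan, equality holds and the continuation after $\tau$ is optimal in the restarted environment.
\end{lemma}

\begin{proof}
Say that a plan has level $m$ if its rates are chosen only at the dates $j2^{-m}\leq m$, are held fixed otherwise, and lie on the grids that divide each $U_i^\pm$ into $2^m$ equal parts. These classes increase with $m$, and their union is dense among plans in $L^2(e^{-rt}dt\otimes\PP)$. By \eqref{eq:difference} and dominated convergence, $\Pi$ is continuous from that space into $L^1(\PP)$.

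Choosing a plan of level $m$ is a decision problem with state $(X,Z)$ and finitely many stages and actions. Future increments of $B$ are independent of $\F_t$, so its transition laws and expected rewards are the same Borel functions in every environment. Backward induction gives a Borel function $V_m$, independent of the environment, such that $V_m(X_0,Z_0)$ is the attained maximum of $\E[\Pi\mid\F_0]$ at level $m$. The increasing limit of $V_m$ bounds the conditional payoff of every plan, by density. Its expectation is the supremum of $\E\Pi$, by monotone convergence. This limit is $V$, and the first two claims follow.

Apply these claims in the environment restarted at $\tau$. Following any plan until $\tau$ and an optimal plan afterward yields the right side of \eqref{eq:dp}, which proves the inequality. That right side is at least the conditional payoff of the original plan, with equality exactly when its continuation is optimal. For an optimal plan, both inequalities must be equalities.
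\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
Existence is part 3 of Lemma~\ref{lem:lattice}. Let $(X,u)$ be optimal, let $f=G(X,Z)+\lambda\one$, and let $D$ be the corresponding gap. By \eqref{eq:gap}, $D$ has a right-continuous version for which
\[
e^{-rt}D_{i,t}+\int_0^te^{-rs}[f_{i,s}-k_i(D_{i,s})]\,ds
\]
is a martingale. For any plan $(Y,v)$, from any initial shares, define the nonnegative regrets
\[
R_i^\pm=h_i^\pm(\pm D_i)\mp v_i^\pm D_i+c_i^\pm(v_i^\pm),\qquad
\mathcal R(Y,v)=\E\int_0^\infty e^{-rt}\sum_i\bigl[(1-Y_i)R_i^++Y_iR_i^-\bigr]dt.
\]
Equation~\eqref{eq:motion} gives
\[
D_i\dot Y_i=h_i^+(D_i)-Y_ik_i(D_i)+(1-Y_i)[c_i^+(v_i^+)-R_i^+]+Y_i[c_i^-(v_i^-)-R_i^-].
\]
Integrate $e^{-rt}D_t\cdot Y_t$ by parts on $[0,T]$. The terms in $k_i$ cancel, and the martingale term has mean zero because $Y$ is adapted, bounded, and Lipschitz. Since $\|D\|<\infty$, the terminal term vanishes along a sequence $T\to\infty$. Hence
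\begin{equation}
\E\int_0^\infty e^{-rt}[f\cdot Y-C(Y,v)]\,dt
=\E[D_0\cdot Y_0]+\E\int_0^\infty e^{-rt}\sum_ih_i^+(D_i)\,dt-\mathcal R(Y,v).
\label{eq:regret}
\end{equation}
Reading $Y_i$ as one agent's probability of being in mode $1$, this identity also verifies that $D$ is her value gap and that best responses are individually optimal.

Now let $(Y,v)$ start at $X_0$ and use the highest best response to $D$, so that $\mathcal R(Y,v)=0$. The path $(1-\varepsilon)X+\varepsilon Y$ is generated by averaging the two plans' rates within each mode, with weights given by the masses in that mode. By convexity, its cost is at most $(1-\varepsilon)C(X,u)+\varepsilon C(Y,v)$. Optimality of $(X,u)$ gives, as $\varepsilon\downarrow0$,
\[
0\geq\E\int_0^\infty e^{-rt}\bigl[f\cdot(Y-X)-C(Y,v)+C(X,u)\bigr]dt=\mathcal R(X,u),
\]
where the equality is \eqref{eq:regret}. Thus each rate in $u$ has zero regret almost everywhere that its mode is occupied. Replacing the rates of empty modes by best responses changes neither the path nor the cost, and produces an equilibrium.
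\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
\emph{Step 1: $V$ is differentiable in $z$.} Let $S$ be a scale function, so that $S'>0$ and $\frac12S''+bS'=0$. Fix a nondegenerate compact interval $J\subset I$, and take $y$ and $\varepsilon>0$ with $[y-\varepsilon,y+\varepsilon]\subset S(J)$. Start the fundamental at $z=S^{-1}(y)$, and let $\tau$ be the first date at which $|S(Z_t)-y|=\varepsilon$. The stopped process $S(Z)$ is a bounded martingale, so
\[
(\min_JS')^2\,\E\tau\leq\E\int_0^\tau S'(Z_t)^2\,dt\leq\varepsilon^2,
\]
and each exit point has probability one half.

Apply the equality in \eqref{eq:dp} to an optimal plan at $\tau\wedge m$, and let $m\to\infty$. On $[0,1]^n\times J$, the flow payoff and $V$ are bounded and $V$ is Lipschitz in $x$. Both $|X_\tau-x|$ and $1-e^{-r\tau}$ are at most a constant times $\tau$. Therefore $|V(x,z)-\E V(x,Z_\tau)|$ is at most a constant times $\E\tau$. For $\nu(y)=V(x,S^{-1}(y))$, this says
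\[
|\nu(y+\varepsilon)+\nu(y-\varepsilon)-2\nu(y)|\leq M\varepsilon^2,
\]
with $M$ independent of $x$, $y$, and $\varepsilon$. Since $\nu$ is continuous, $\nu+My^2/2$ is convex and $\nu-My^2/2$ is concave. Thus $\nu$ is differentiable in the interior of $S(J)$, with an $M$-Lipschitz derivative. As $\nu$ is bounded uniformly in $x$, so is $\nu'$. Hence $V_z$ exists everywhere and is bounded on compact sets.

For $x\leq x'$ and $z\leq z'$, apply part 1 of Lemma~\ref{lem:lattice} to optimal paths from $(x',z)$ and $(x,z')$. It gives $V(x',z')+V(x,z)\geq V(x',z)+V(x,z')$, so $V_z$ is nondecreasing in $x$.

\emph{Step 2: optimal paths coincide.} The meet and join of two optimal paths from $(x,z)$ are optimal by Lemma~\ref{lem:lattice}. It is therefore enough to consider optimal paths $X\leq Y$. Let $\tau$ be the earlier of a fixed date $T$ and the exit time of $Z=Z^z$ from a compact neighborhood of $z$ in $I$. Keep $\tau$ and the plan $(X,u)$ fixed as functions of $\omega$, and start the fundamental at $\zeta$ instead. Define
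\[
\varphi(\zeta)=\E\Bigl[\int_0^\tau e^{-rt}\bigl[P(X_t,Z^\zeta_t)+\lambda\one\cdot X_t-C(X_t,u_t)\bigr]dt+e^{-r\tau}V(X_\tau,Z_\tau^\zeta)\Bigr].
\]
By Lemma~\ref{lem:dp}, $\varphi(\zeta)\leq V(x,\zeta)$, with equality at $\zeta=z$.

The difference $Z^\zeta-Z$ has time derivative $b(Z^\zeta)-b(Z)$. By Gronwall's inequality, for $\zeta$ in a deterministic neighborhood of $z$, the process $Z^\zeta$ stays in a fixed compact subset of $I$ until $\tau$. On $[0,\tau]$, the quotients $(Z_t^\zeta-Z_t)/(\zeta-z)$ are uniformly bounded and converge to $\eta_t=\exp\int_0^tb'(Z_s)\,ds>0$. Step~1 and bounded convergence show that $\varphi$ is differentiable at $z$. Since $V(x,\cdot)-\varphi$ has a minimum there,
\[
V_z(x,z)=\E\Bigl[\int_0^\tau e^{-rt}P_z(X_t,Z_t)\eta_t\,dt+e^{-r\tau}V_z(X_\tau,Z_\tau)\eta_\tau\Bigr].
\]
The same formula holds for $Y$. Subtracting, and using the monotonicity of $V_z$ in $x$,
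\[
\E\int_0^\tau e^{-rt}\bigl[P_z(Y_t,Z_t)-P_z(X_t,Z_t)\bigr]\eta_t\,dt\leq0.
\]
The bracket equals $\int_0^1(Y_t-X_t)\cdot G_z(X_t+s(Y_t-X_t),Z_t)\,ds$, which is strictly positive whenever $X_t\neq Y_t$. The paths are continuous, so they agree on $[0,\tau]$ almost surely. As $T$ grows and the neighborhood exhausts $I$, $\tau\to\infty$ by Assumption~\ref{ass:shock}. Hence $X=Y$.

Finally, an optimal plan on Wiener space can be used in any environment with the same initial state, where it still attains $V(x,z)$. Its path is therefore the unique optimal path there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuity}]
By Lemma~\ref{lem:ties}, the optimal path from $(x,z)$ is adapted to $B$, and hence so is its gap. The gap at date zero is thus a constant that does not depend on the environment. Take this constant as the definition of $W^\lambda(x,z)$. We identify it with the gradient in the last step.

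\emph{Continuity.} Let $(x_m,z_m,\lambda_m)\to(x,z,\lambda)$, with optimal plans $(X^m,u^m)$. By \eqref{eq:uniform}, the rates $u^m$ have vanishing shortfalls when used in the limiting problem. By \eqref{eq:difference}, the paths they generate there are within $|x_m-x|$ of $X^m$. Every subsequence has a further subsequence with summable shortfalls. Along it, the upper and lower limits of $X^m$ are optimal by Lemma~\ref{lem:lattice} and equal by Lemma~\ref{lem:ties}. So $X^m$ converges almost surely to the optimal path. The flows $G(X^m,Z^{z_m})+\lambda_m\one$ then converge in $\|\cdot\|$, and Lemma~\ref{lem:gap} gives convergence of the initial gaps. This proves that $W$ is continuous, as well as the last claim of the lemma.

\emph{Monotonicity and random initial states.} Let $X$ be optimal in any environment, with gap $D$. Fix a state $(x',z')$ such that $A=\{X_0\leq x',\,Z_0\leq z'\}$ has positive probability. Conditioning on $A\in\F_0$ gives an environment in which $X$ remains optimal, by Lemma~\ref{lem:dp}. Let $X'$ be the optimal path from $(x',z')$ on that space. By part 1 of Lemma~\ref{lem:lattice}, $X\vee X'$ is also optimal from $(x',z')$, so Lemma~\ref{lem:ties} gives $X\leq X'$. Lemma~\ref{lem:gap} then gives $D_0\leq W(x',z')$ on $A$.

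For a deterministic initial state, this shows that $W$ is nondecreasing. A symmetric argument gives $D_0\geq W(x',z')$ on $\{X_0\geq x',\,Z_0\geq z'\}$. Letting $(x',z')$ range over rational states and using continuity, we obtain $D_0=W(X_0,Z_0)$. The continuation of an optimal plan after date $t$ is optimal, so $D_t=W(X_t,Z_t)$.

\emph{The gradient.} Let $(X,u)$ be optimal from $(x,z)$, with $u$ a best response in both modes. Use the same rates from $x'$, and call the path $Y$. Both plans have zero regret, so \eqref{eq:regret} gives
\[
V(x',z)-V(x,z)\geq W(x,z)\cdot(x'-x)+\E\int_0^\infty e^{-rt}\bigl[P(Y,Z)-P(X,Z)-G(X,Z)\cdot(Y-X)\bigr]dt.
\]
Since $|Y_t-X_t|\leq|x'-x|$, the last term is at most
\[
|x'-x|\;\E\int_0^\infty e^{-rt}\max_{|y-y'|\leq|x'-x|}|G(y,Z_t)-G(y',Z_t)|\,dt=o(|x'-x|)
\]
in absolute value. Exchanging $x$ and $x'$ and using the continuity of $W$ proves that $W=\nabla_xV$.
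\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $(X,u)$ be capped by $\lambda$ with margin $\delta$, and let $Y$ be a $\lambda$-optimal path from the same initial state. By Lemmas~\ref{lem:implement} and~\ref{lem:continuity}, we can take its rates $v_t$ to be best responses to $W^\lambda(Y_t,Z_t)$. Since $\lambda>0$, this gap is at least $\underline D(Z_t)$, so $v_{i,t}$ is the highest pair when $Z_t>\overline z$. Fix an outcome $\omega$ for which these properties and those of the cap hold at almost every date.

Suppose $t_0=\sup\{t:X\leq Y\text{ on }[0,t]\}$ is finite. Then $X_{t_0}\leq Y_{t_0}$, and so $W^\lambda(X_{t_0},Z_{t_0})\leq W^\lambda(Y_{t_0},Z_{t_0})$. By continuity there is $t_1>t_0$ such that
\[
W_i^\lambda(X_t,Z_t)-\delta<W_i^\lambda(Y_t,Z_t)
\quad\text{for all $i$ and all }t\in[t_0,t_1].
\]
At almost every such date, $u_{i,t}\preceq v_{i,t}$. When $Z_t\in K$, this follows from the strict inequality and the ordering of best responses. When $Z_t<\underline z$, the pair $u_{i,t}$ is the lowest, and when $Z_t>\overline z$, the pair $v_{i,t}$ is the highest. Equation~\eqref{eq:difference} now gives $X\leq Y$ on $[t_0,t_1]$, a contradiction.

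Hence $X\leq Y$ at all dates, and $G_i(Y,Z)+\lambda$ exceeds $G_i(X,Z)$ by at least $\lambda$. Lemma~\ref{lem:gap} gives \eqref{eq:improve} at date zero. The continuation of the plan after date $t$ is capped by $\lambda$ in the restarted environment, so the same argument gives \eqref{eq:improve} at date $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $X^\lambda$ be the $\lambda$-optimal path from the given state. By Lemma~\ref{lem:implement}, $X^0$ is an equilibrium path. Let $(X,u)$ be any equilibrium, with gap $D$. By Assumption~\ref{ass:dominance}, it uses the lowest pairs when $Z_t<\underline z$. When $Z_t\in K$, Lemma~\ref{lem:gap} gives, for $\lambda>0$,
\[
D_{i,t}\leq\overline D_i(\overline z),\qquad
W_i^\lambda(X_t,Z_t)\geq\underline D_i(\underline z)+\frac{\lambda}{r+\Lambda}.
\]
The equilibrium is therefore capped by some large $\lambda_0$.

Fix $\varepsilon\in(0,\lambda_0)$ and put $\delta=\varepsilon/[2(r+\Lambda)]$. The function $W$ is uniformly continuous on $[0,1]^n\times K\times[0,\lambda_0]$. Choose $\theta>0$ such that changing $\lambda$ by at most $\theta$ changes each $W_i$ by at most $\delta$ on that set. Suppose the equilibrium is capped by $\lambda\in[\varepsilon,\lambda_0]$, and let $\lambda'=\max\{\lambda-\theta,\varepsilon\}$. On $\{Z_t\in K\}$, Lemma~\ref{lem:cap} gives
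\[
D_{i,t}\leq W_i^\lambda(X_t,Z_t)-2\delta\leq W_i^{\lambda'}(X_t,Z_t)-\delta.
\]
Since $u_{i,t}$ is a best response to $D_{i,t}$, the equilibrium is capped by $\lambda'$. After finitely many steps it is capped by $\varepsilon$, and Lemma~\ref{lem:cap} gives $X\leq X^\varepsilon$.

Exchanging the names of the modes and reversing the sign of $z$ preserves the assumptions and turns subsidies into taxes. Hence also $X\geq X^{-\varepsilon}$. By Lemma~\ref{lem:continuity}, both bounds converge almost surely to $X^0$ along a sequence $\varepsilon\downarrow0$, so $X=X^0$. The remaining claims are Lemmas~\ref{lem:ties} and~\ref{lem:continuity} at $\lambda=0$.
\end{proof}

\section{Selection and multiplicity}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
For part 1, write $Z_t=ze^{-\kappa t}+\sigma O_t$, where $O$ does not depend on $\sigma$ and $\E|O_t|\leq\sqrt t$. Let $\Pi_*$ and $V_*$ be the payoff and value in the deterministic problem. For every plan, $|\Pi-\Pi_*|$ is at most a constant times $\sigma\int_0^\infty e^{-rt}|O_t|\,dt$. An optimal plan for the equilibrium path therefore has $\E\Pi_*\geq V_*-O(\sigma)$, while $\Pi_*\leq V_*$ for every outcome. So $\Pi_*\to V_*$ in probability.

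Paths are uniformly Lipschitz, and the proof of part 2 of Lemma~\ref{lem:lattice} applies to the deterministic problem. By the Arzel\`a--Ascoli theorem, any sequence of deterministic plans with payoffs tending to $V_*$ has a subsequence whose paths converge locally uniformly to an optimal path. Paths at a given positive distance from the optimal set therefore have payoffs bounded away from $V_*$, which proves the claim.

For part 2, $P$ is convex in each share, so it has a Borel maximizer $a(z)\in\{0,1\}^n$. The rates $u_i^+=\rho a_i(Z_t)$ and $u_i^-=\rho[1-a_i(Z_t)]$ generate
\[
Y_t=e^{-\rho t}x+\int_0^t\rho e^{-\rho(t-s)}a(Z_s)\,ds.
\]
By Lebesgue's differentiation theorem, $Y_t\to a(Z_t)$ for almost every $(t,\omega)$ as $\rho\to\infty$. The expected payoff of this plan tends to $\E\int_0^\infty e^{-rt}\max_yP(y,Z_t)\,dt$. The equilibrium earns at least as much by Proposition~\ref{prop:unique}.
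\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multiple}]
Choose an integer $q\geq2$ with $(3/4)^q<\frac12(3q)^{-(r+1)}$. Then choose $c$ and $\varepsilon>0$ such that
\begin{equation}
(3/4)^q+\varepsilon<c<\tfrac12(3q)^{-(r+1)}-\varepsilon.
\label{eq:choice}
\end{equation}
We use plans of the form $u_i^+=a_i$ and $u_i^-=1-a_i$, for which
\[
\dot X_i=a_i-X_i,\qquad D_{i,t}=\E_t\int_t^\infty e^{-(r+1)(s-t)}G_i(X_s,Z_s)\,ds.
\]
Such a plan is an equilibrium if $a_{i,t}=1\{D_{i,t}>0\}$ for both populations.

\emph{Step 1: an optimistic plan.} Define
\[
a^0_{1,t}=1\{Z_t>-\varepsilon\},\qquad
a^0_{2,t}=1\{Z_t>-\varepsilon,\ X_{1,t}>1/2\}.
\]
The system is triangular, so its path is well defined and nondecreasing in the initial state. By the Markov property, its gap is $d(X_{1,t},X_{2,t},Z_t)$ for a nondecreasing function $d$. We claim that, in both cases of the proposition,
\begin{equation}
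d_1(0,0,-\varepsilon)>0,\qquad d_2(1/2,0,-\varepsilon)>0.
\label{eq:corners}
\end{equation}

Start at $Z_0=-\varepsilon$. Then $\E Z_t\geq-\varepsilon$ and, with $\Phi$ the standard normal distribution function,
\[
\PP(Z_t\leq-\varepsilon)=\Phi\Bigl(-\frac{\varepsilon}{\sigma}\sqrt{2\kappa\tanh(\kappa t/2)}\Bigr)\qquad(t>0).
\]
This tends to zero as $\sigma\to0$ with $\kappa>0$ fixed, and as $\kappa\to\infty$ with $\sigma$ fixed. In either limit, $X_{1,t}\to1-(1-X_{1,0})e^{-t}$ in probability.

From the shares $(0,0)$, this limit crosses $1/2$ only at $t=\ln2$. It follows that $X_{2,t}\to\max\{1-2e^{-t},0\}$, and the overall share tends to $1-\frac32e^{-t}$ for $t\geq\ln2$. For $t\geq\ln(3q)$, that share is at least $1-1/(2q)$, so its $q$th power is at least $1/2$. These dates have weight $(3q)^{-(r+1)}$ under the density $(r+1)e^{-(r+1)t}$. Hence
\[
\liminf\,(r+1)\,d_1(0,0,-\varepsilon)\geq\tfrac12(3q)^{-(r+1)}-c-\varepsilon.
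\]
From the shares $(1/2,0)$, the limit of $X_{1,t}$ is at least $1/2$, so the overall share is asymptotically at least $1/4$ at every date. Hence
\[
\liminf\,(r+1)\,d_2(1/2,0,-\varepsilon)\geq c-(3/4)^q-\varepsilon.
\]
Both bounds are positive by \eqref{eq:choice}, which proves \eqref{eq:corners}. Since $d$ is nondecreasing, the gap of population $i$ is strictly positive whenever $a^0_{i,t}=1$, from every initial state.

\emph{Step 2: an optimistic equilibrium.} Fix any initial state. Let $D^m$ be the gap generated by $a^m$, and set $a_i^{m+1}=1\{D_i^m>0\}$. Step~1 gives $a^1\geq a^0$. By complementarity, the plans, paths, and gaps all increase with $m$. By monotone convergence, the limit $a^H$ of the plans has gap $D=\lim_mD^m$. Since $D^m$ increases to $D$, the indicators $1\{D_i^m>0\}$ increase to $1\{D_i>0\}$. Thus $a^H$ is an equilibrium, and $a^H\geq a^0$.

\emph{Step 3: a different equilibrium.} The map $(x_1,x_2,z)\mapsto(1-x_2,1-x_1,-z)$ sends $(G_1,G_2)$ to $(-G_2,-G_1)$, and it preserves \eqref{eq:ou} with $-B$ in place of $B$. Apply Step~2 at the image of the initial state and map back. This yields an equilibrium $a^L$ with $a^L_{2,t}=0$ whenever $Z_t<\varepsilon$.

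With positive probability, $|Z_t|<\varepsilon$ throughout $[1,3]$. On that event, the path of $a^0$ has $X_{1,t}\geq1-e^{-1}>1/2$ on $[2,3]$. Hence $a_2^H=1$ and $a_2^L=0$ almost everywhere on that interval. Since $a=X+\dot X$, the two equilibrium paths differ.
\end{proof}

\end{document}
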